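\documentclass[aps,amsmath,amssymb,prl,twocolumn]{revtex4-1}
\newcommand{\bk}{{\bf k}}
\newcommand{\kp}{{\bf k}_\parallel}
\newcommand{\bn}{{\bf n}}
\newcommand{\be}{{\bf e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Threshold for the subharmonic breakdown of internal wave attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the amplitude at which an internal wave beam of arbitrary
localized profile undergoes parametric subharmonic instability (PSI) as the
viscosity $\nu$ tends to zero. The result is proved from the Boussinesq
equations and covers all three-dimensional perturbations. Without rotation,
the critical velocity at fixed width scales as $\nu^{1/3}$. Any Coriolis
frequency between zero and half the wave frequency lowers it to $\nu^{1/2}$,
because oblique subharmonic waves can then grow without leaving the beam.
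Combined with the linear boundary-layer theory of attractors, this gives a
critical forcing proportional to $\nu^{7/9}$ without rotation, with a
prefactor bracketed to about $\pm5\%$, and to $\nu^{5/6}$ with rotation.
\end{abstract}

\maketitle

{\bf Introduction.} In a closed stratified basin with a sloping wall, repeated
reflections focus internal waves onto a limit cycle, the wave
attractor~\cite{Maas}. Viscosity arrests the focusing at a width proportional
to $\nu^{1/3}$~\cite{Linear}, so the shear in the branches grows without bound
as $\nu\to0$. Scolan, Ermanyuk and Dauxois~\cite{Scolan} showed in the
laboratory that, above some forcing amplitude, PSI appears in the most focused
branch and destroys the attractor. Later work explored larger
tanks~\cite{Brouzet}, and computed the onset numerically for a two-dimensional
inertial wave attractor~\cite{Jouve}. Extrapolation to natural basins requires
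the limiting law of this threshold.

The difficulty is that a branch is about one wavelength wide, so secondary
waves escape from it~\cite{Bourget}. Weakly nonlinear theory first suggested
that such beams are immune to PSI~\cite{Karimi14}, but Floquet computations
and experiments found instability at finite amplitude~\cite{Floquet}. Fan and
Akylas~\cite{Fan} then showed formally, in two dimensions and in a frame riding
with the beam, that weak beams can be unstable to very short waves. With
rotation, escape is known to be suppressed near the critical latitude, where
the subharmonic waves are inertial~\cite{Inertial}. Out-of-plane triads have
been studied for plane inertial waves~\cite{Mora}. The only proofs of PSI
known to us concern plane waves in two dimensions, most recently with
viscosity and at the nonlinear level~\cite{Bianchini}.

This leaves several questions. Can the instability of a thin beam be proved,
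and at what amplitude does it start? Can three-dimensional perturbations start
it earlier? How do the critical forcing and the secondary wavelength of an
attractor depend on viscosity? We answer the first two by a theorem, and the
third by matching this theorem to the linear theory of attractors.

{\bf Model.} Let $q=({\bf u},b)$, where $Nb$ is the buoyancy perturbation. The
Boussinesq equations are
\begin{equation}
\partial_tq+({\bf u}\cdot\nabla)q+\nabla P=Jq+D\nabla^2q,\quad
\nabla\cdot{\bf u}=0,\label{bous}
\end{equation}
with $Jq=(Nb\,\be_z-f\be_z\times{\bf u},-Nu_z)$ and
$D={\rm diag}(\nu,\nu,\nu,\kappa)$. The ratio $\kappa/\nu>0$ is fixed. Spatial
vectors are given a zero fourth component, and dot products involve no complex
conjugation.

Consider a wave vector $\bk$ whose direction $\bn$ has polar angle $\vartheta$
and azimuth $\varphi$. Let $\be$ be the unit vector along the projection of
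$\be_z$ normal to $\bn$. The wave frequency and polarization are
\begin{align}
\Omega&=(N^2\sin^2\vartheta+f^2\cos^2\vartheta)^{1/2},\nonumber\\
r&=\frac1{\sqrt2}\Big(\be-\frac{if\cos\vartheta}{\Omega}\,\bn\times\be,\;
-\frac{iN\sin\vartheta}{\Omega}\Big).\nonumber
\end{align}
If $\PP$ projects on divergence-free fields, $J_0=\PP J\PP$ has the orthonormal
eigenvectors $r$, $\bar r$ and the vortical mode, with eigenvalues $-i\Omega$,
$i\Omega$ and $0$.

The beam has frequency $\omega$, with $0\le2f<\omega<N$. Its normal is
$\bn_0=(\sin\theta,0,\cos\theta)$, where $\Omega(\bn_0)=\omega$ and
$0<\theta<\pi/2$. With $\eta=\bn_0\cdot{\bf x}$ and $r_0=r(\bn_0)$, it reads
\begin{equation}
Q=\sqrt2\,U\re\big[\Phi(\eta/\delta)\,r_0\,e^{-i\omega t}\big].\label{beam}
\end{equation}
This is an exact inviscid solution~\cite{Tabaei}. As
in~\cite{Jouve,Bianchini}, a body force offsets its viscous decay. We assume
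only that $\Phi$ and all its derivatives are bounded, and that $g=\Phi'$ is
integrable and not identically zero.

Perturbations separate according to their wave vector $\kp\perp\bn_0$ in the
plane of the beam. Let $e^{2\pi\sigma(\kp)/\omega}$ be the spectral radius, in
the energy norm, of the linearized evolution over one period, and let
$\sigma=\sup\sigma(\kp)$. The natural size of $\sigma$ is the shear $U/\delta$.

{\bf Results and discussion.} Three coefficients measure the coupling of a
short wave to the beam, its escape and its damping:
\begin{equation}
G=\frac{|r\cdot\bn_0|\,|\bar r\cdot r_0|}{\sqrt2},\quad
c=|\bk|\,|\bn_0\cdot\nabla_{\bk}\Omega|,\quad \bar\nu=\bar r\cdot Dr.
\nonumber
\end{equation}
They are even functions of $\bn$, needed on the subharmonic cone
$\Omega=\omega/2$, where we take $0<\vartheta<\theta$. The group velocity is
parallel to $\be$, so $c$ is proportional to the modulus of
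\begin{equation}
\be\cdot\bn_0=\sin\vartheta\cos\theta-\cos\vartheta\sin\theta\cos\varphi .
\label{en}
\end{equation}
It vanishes in the two {\em trapped} directions
\begin{equation}
\cos\varphi=\tan\vartheta/\tan\theta .\label{trapped}
\end{equation}
There $\re(\bar r\cdot r_0)>0$, as a sum of nonnegative terms, and
\begin{equation}
|r\cdot\bn_0|=\sqrt2\,(f/\omega)\cos\vartheta\sin\theta\,|\sin\varphi| .
\nonumber
\end{equation}
Without rotation, a trapped wave therefore moves no fluid across the beam and
has $G=0$. With rotation its orbits are ellipses, and it has $G>0$.

The profile enters through the eigenvalue problem
\begin{equation}
[\lambda+id(-i\partial_x)]A=gB,\quad[\lambda-id(-i\partial_x)]B=\bar gA
\label{env}
\end{equation}
on the line, where $d(p)$ is a non-constant real polynomial. Its spectrum in
$\re\lambda>0$ is discrete by the analytic Fredholm theorem, because
$g(\lambda\pm id)^{-1}$ is compact there and small for large $\re\lambda$. Let
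$\Lambda[d]$ be the supremum of $\re\lambda$ over these eigenvalues, or zero if
there are none, and define
\begin{equation}
M_1=\sup_{h>0}h^2\Lambda[hp],\qquad
M_2=\sup_{\beta>0,\,\Delta}\beta\,\Lambda[\Delta+\beta p^2].\nonumber
\end{equation}

{\em Theorem. Both $M_1$ and $M_2$ are positive and finite. Set
\begin{align}
U_c&=\frac1G\Big(\frac{\bar\nu c^2\delta}{M_1}\Big)^{1/3}&&\text{if }f=0,
\label{U1}\\
U_c&=\frac1G\Big(\frac{3\,\omega\bar\nu}{4M_2}\Big)^{1/2}&&\text{if }f>0,
\label{U2}
\end{align}
with the coefficients taken at $\varphi=0$ in~(\ref{U1}) and in a trapped
direction in~(\ref{U2}). Let $\nu\to0$ and $U\to0$, all else being fixed.

(i) If $\liminf U/U_c>1$, then $\liminf\sigma\delta/U>0$, and for small enough
$U$ the beam is nonlinearly unstable.

(ii) If $\limsup U/U_c\le1$, then $\limsup\sigma\delta/U\le0$.}

Thus $U_c$ is the exact limiting threshold for growth at a rate comparable to
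the shear, among perturbations of every wavelength and orientation. Part (ii)
does not exclude growth that is slower by an unbounded factor.

Systems like~(\ref{env}) were obtained formally in two dimensions, with linear
$d$ in~\cite{Karimi14,Fan} and with quadratic $d$ near $f=\omega/2$
in~\cite{Inertial}. The exponent in~(\ref{U1}) can be anticipated from the
scalings of~\cite{Fan}. What we add is the proof, the control of all other
perturbations, the bounds~(\ref{bounds}) on the constant, and the
law~(\ref{U2}) for the whole range $0<f<\omega/2$.

Let us derive the theorem, in units $N=\delta=1$ and with $\eps=U/N\delta$.
Along a line $\bk=\kp+p\bn_0$, the quantity $|\bk|^2\Omega^2$ is quadratic in
$p$ with leading coefficient $\omega^2$. Hence
\begin{equation}
\Omega^2-\frac{\omega^2}4=\frac{3\omega^2}{4}\,
\frac{(p-p_1)(p-p_2)}{|\bk|^2}\label{roots}
\end{equation}
for two real or conjugate roots $p_{1,2}$.

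As $\eps\to0$, call a sequence of wave vectors {\em tuned} if $|\bk|\to\infty$,
its direction converges, $\bar\nu|\bk|^2/\eps\to\mu<\infty$, and
$[\Omega(\bk+p\bn_0)-\omega/2]/\eps$ converges locally uniformly to a
non-constant polynomial $d(p)$. If the limiting direction has $G>0$,
Eq.~(\ref{roots}) gives $d/G=\Delta+hp+\beta p^2$, with
\begin{equation}
|h|=\lim\frac{c}{G\eps|\bk|},\qquad\beta=\lim\frac{3\omega}{4G\eps|\bk|^2}.
\label{hb}
\end{equation}
Put $s=G\Lambda[d/G]-\mu$, or $s=-\mu$ if $G=0$. The following reduction is
proved in the Appendix.

{\em Proposition. (a) If $\bk$ is tuned and $s>0$, then
$\liminf\sigma(\kp)/\eps\ge s$.

(b) Suppose that $\sigma(\kp)/\eps\to s_*>0$, and that either $\eps|\kp|^2$ is
bounded, or $f=0$ and $\eps|\kp|$ is bounded. Then a subsequence of $\kp$ is
the projection of a tuned sequence with $s\ge s_*$.}

A translation of $p$ does not change $\Lambda$. Neither does $d\to-d$, which
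gives the adjoint problem. We also need the energy estimate
\begin{equation}
\sigma(\kp)\le C\eps\min(1,|\kp|^{1/2})-\min(\nu,\kappa)|\kp|^2 .
\label{energy}
\end{equation}
It holds because the energy production is at most $C\eps\|gu_\eta\|\|q\|$,
while incompressibility gives $\|u_\eta\|_\infty^2\le|\kp|\,\|{\bf u}\|^2$ for
the cross-beam velocity. Growth of order $\eps$ thus requires
$\nu|\kp|^2\le C\eps$.

Take first $f=0$. If $U=O(U_c)$, such growth requires $\eps|\kp|$ to be
bounded, so (b) applies. A tuned sequence with $s>0$ has $G>0$, hence $c>0$,
and~(\ref{hb}) forces $\beta=0$. Then
\begin{equation}
s=\frac G{h^2}\Big(h^2\Lambda[hp]-\lim\frac{\bar\nu c^2}{G^3\eps^3}\Big).
\nonumber
\end{equation}
Conversely, every $|h|>0$ is realized by a choice of $|\bk|$, and (a) applies.
Since $\bar\nu=(\nu+\kappa)/2$, it remains to maximize $G^3/c^2$ on the cone
$\sin\vartheta=\frac12\sin\theta$.

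Here $G=|\be\cdot\bn_0|(1+\be\cdot\be_0)/4$ and
$c=\cos\vartheta\,|\be\cdot\bn_0|$, with $\be_0=\be(\bn_0)$. Write
$\be\cdot\bn_0=Y\sin\theta$. Projecting
$\be_z=\bn_0\cos\theta+\be_0\sin\theta$ on $\be$ gives
$\be\cdot\be_0=\frac12-Y\cos\theta$. So $G^3/c^2$ is proportional to
$Z(Y)=|Y|(3-2Y\cos\theta)^3$. By~(\ref{en}), $-Y_-\le Y\le Y_+$ with
$Y_\pm=\cos\vartheta\pm\frac12\cos\theta$, and $Y_+Y_-=\frac34$ implies
$Y_-\ge\frac12$. Clearly $Z(Y)\le Z(-Y_-)$ for $|Y|\le Y_-$. For $Y>Y_-$,
\begin{equation}
\frac{Z(Y)}{Z(-Y_-)}\le(1+2\cos\theta)
\Big(\frac{3-\cos\theta}{3+\cos\theta}\Big)^3<1 .\nonumber
\end{equation}
The optimum is therefore $\varphi=0$, which proves~(\ref{U1}). Without rotation
the onset is two-dimensional. With $\chi=\theta-\vartheta$, the coefficients
are
\begin{equation}
G=\tfrac12\sin\chi\cos^2(\chi/2),\qquad c=N\cos\vartheta\sin\chi .\label{Gc}
\end{equation}

Take now $f>0$. If $\eps^2/\nu$ is bounded, growth of order $\eps$ requires
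$\eps|\kp|^2$ to be bounded, and (b) applies again. Since $|\bk|\le C|\kp|$
near the cone, Eq.~(\ref{hb}) forces $c\to0$ and $\beta>0$. The direction is
trapped, $h$ can be translated away, and
\begin{equation}
s=\frac G\beta\Big(\beta\Lambda[\Delta+\beta p^2]
-\lim\frac{3\omega\bar\nu}{4G^2\eps^2}\Big).\nonumber
\end{equation}
Every pair $(\beta,\Delta)$ is realized: fix $|\bk|$ by~(\ref{hb}), $\vartheta$
by $\Omega=\omega/2+\eps G\Delta$, and $\varphi$ by~(\ref{trapped}). This
proves~(\ref{U2}). It also shows that a two-dimensional computation misses this
instability entirely.

For the nonlinear statement, consider $H^2$ perturbations that are periodic
along an unstable $\kp$ and invariant along $\kp\times\bn_0$. The period map of
this semilinear parabolic problem is smooth near zero, and its differential has
spectral radius above one. Such a fixed point is Lyapunov
unstable~\cite{Henry}.

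We turn to the constants. With $I_n=\int|g|^n dx$ and
$\Sigma=\min_k\int|g'-ikg|^2dx/I_2$, we claim that
\begin{equation}
\frac{(I_4/I_2)^{3/2}}{3\Sigma}\le M_1\le\frac{4I_{3/2}^2}{27\,I_*^2},\qquad
0<M_2\le\frac{I_1^2}4,\label{bounds}
\end{equation}
where $I_*=\int_0^{\pi/2}(\sin2\psi)^{1/2}d\psi=1.1981\ldots$

For $d=hp$, Eq.~(\ref{env}) is the Zakharov--Shabat problem with potential
$y=g/h$ and eigenvalues $\zeta_j=\zeta_j'+i\zeta_j''$, where
$\zeta_j''=\re\lambda_j/h$. For smooth, compactly supported $y$, its trace
formulas~\cite{ZS} read
\begin{align}
\int|y|^2&=\int\rho\,d\zeta+4\sum_j\zeta_j'',\nonumber\\
\int(|y'|^2-|y|^4)&=4\int\zeta^2\rho\,d\zeta
+16\sum_j\Big(\zeta_j'^2\zeta_j''-\frac{\zeta_j''^3}3\Big).\nonumber
\end{align}
Here $\rho=-\pi^{-1}\ln|{\sf a}|^2\ge0$, and ${\sf a}(\zeta)$ is the Jost
coefficient, whose zeros are the $\zeta_j$. It follows that
$\int(|y|^4-|y'|^2)\le\frac43(\max\zeta_j'')^2\int|y|^2$. Multiplying $g$ by
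$e^{-ikx}$ leaves $\Lambda$ unchanged, so
\begin{equation}
\Lambda[hp]^2\ge\tfrac34\,(I_4/I_2-h^2\Sigma).\label{low}
\end{equation}
This extends to our profiles by approximation in $L^1\cap H^1$, under which
${\sf a}$ converges uniformly on the closed upper half-plane, where it tends to
one at infinity. The choice $h^2=2I_4/(3I_2\Sigma)$ gives the lower bound on
$M_1$.

For the upper bound we use a Pr\"ufer angle, in the spirit of~\cite{Klaus}. On
an eigenfunction, $\psi=\arctan|A/B|$ goes from $0$ to $\pi/2$, and
(\ref{env}) gives $h\psi'\le|g|-\re\lambda\,\sin2\psi$. The
arithmetic-geometric mean inequality then yields
\begin{equation}
|g|^{3/2}\ge\tfrac{3\sqrt3}2\,h\psi'\,(\re\lambda\,\sin2\psi)^{1/2},\nonumber
\end{equation}
which is trivial where $\psi'<0$. Integration over $x$ gives the bound.

For $d=\Delta+\beta p^2$, the kernels of $(\lambda\pm id)^{-1}$ are bounded by
$(4\beta\re\lambda)^{-1/2}$. Estimating $\|A\|_\infty$ and $\|B\|_\infty$ in
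turn gives $4\beta\re\lambda\le I_1^2$.

Finally, suppose $M_2=0$ and take any admissible $f>0$. By (b),
$\limsup\sigma/\eps\le0$ for each fixed $\eps^2/\nu$, hence also along some
sequence with $\eps\to0$ and $\eps^2/\nu\to\infty$. Choose
$\eps|\bk|^2\to\infty$ so slowly that $\eps|\bk|\to0$ and
$\nu|\bk|^2/\eps\to0$. Choose $\bn$ on the cone, near a trapped direction, with
$c=Gh\eps|\bk|$. This sequence is tuned with $s=G\Lambda[hp]$, which is
positive for small $h$ by~(\ref{low}). This contradicts (a), and the theorem is
proved.

We now apply it to an attractor. This step is an asymptotic matching and is not
part of the theorem. Consider a cycle of perimeter $L_p$ with one focusing
reflection of ratio $\gamma$. At a distance $\xi$ after this reflection, the
dominant term of the linear solution~\cite{Linear,Jouve,Brouzet}
is~(\ref{beam}) with $U=\Psi/\delta$ and
\begin{equation}
\Phi(x)=\int_0^\infty e^{ikx-k^3}dk,\qquad
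\delta^3=\frac{\bar\nu(\bn_0)\,(\xi+\xi_0)}{\Omega'(\theta)},\label{MS}
\end{equation}
where $\xi_0=L_p/(\gamma^3-1)$. As in~\cite{Jouve}, we drop the higher,
log-periodic terms, which alter the profile but not the scalings.

The amplitude $\Psi$ is independent of $\nu$. It equals the stream function
gained in one circuit, divided by $\ln\gamma$~\cite{Jouve}. For the wall
displacement $a\cos(\pi z/H)\cos\omega t$ of~\cite{Scolan}, met by the cycle at
height $z_a$, this gives $\Psi=a\omega H\sin(\pi z_a/H)/(\pi\ln\gamma)$.

For the profile~(\ref{MS}), Parseval's identity gives $I_2=\pi/3$. The mean
wave number of $g$ is $\bar k=\Gamma(\frac13)/(3\cdot2^{1/3})=0.7088$, and
$\Sigma=2^{-2/3}\Gamma(\frac53)-\bar k^2=0.06636$. The mean square width of
$|g|^2$ is $\ell^2=6\bar k$. The Cauchy--Schwarz inequality against
$(5\ell^2-x^2)_+$ and H\"older's inequality with the weight $1+x^2/5\ell^2$
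give
\begin{equation}
I_4\ge\frac{3I_2^2}{5\sqrt5\,\ell},\qquad
I_{3/2}^4\le\Big(\frac{6I_2}5\Big)^3\,\frac{3\pi\sqrt5\,\ell}8 .\nonumber
\end{equation}
Then~(\ref{bounds}) yields $0.252<M_1<0.339$.

The ratio $U/U_c$ is largest just after the focusing reflection, in the branch
where the instability was seen to start~\cite{Scolan}. With
$E=\bar\nu/N\xi_0^2$, Eqs.~(\ref{U1}), (\ref{Gc}) and~(\ref{MS}) give for $f=0$
\begin{equation}
\frac{\Psi_c}{N\xi_0^2}=
\frac{C_0\cos^{2/3}\vartheta}{\sin^{1/3}\!\chi\,\cos^2(\chi/2)\cos^{4/9}\theta}
\;E^{7/9},\label{law}
\end{equation}
where $C_0=2M_1^{-1/3}$ lies between $2.86$ and $3.17$. With rotation,
Eq.~(\ref{U2}) gives $\Psi_c\propto E^{5/6}$. The secondary wave numbers follow
from~(\ref{hb}) and are listed in Table~\ref{tab}.

\begin{table}[b]
\begin{ruledtabular}
\begin{tabular}{lcc}
At threshold&$f=0$&$0<f<\omega/2$\\
\colrule
Secondary waves&in-plane&oblique\\
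Forcing $a_c/H$&$E^{7/9}$&$E^{5/6}$\\
Wave number $|\bk|H$&$E^{-4/9}$&$E^{-5/12}$\\
Shear $\eps$&$E^{1/9}$&$E^{1/6}$\\
Travel per growth time, over $H$&$E^{1/3}$&$E^{1/4}$\\
\end{tabular}
\end{ruledtabular}
\caption{Scalings at the onset of PSI in an attractor of fixed shape, as
$E\to0$ at fixed $f/N$.}
\label{tab}
\end{table}

The last two lines of the table show that the matching is consistent. The
shear tends to zero, as the linear description of the branch requires. The
secondary waves travel a vanishing fraction of the branch while they grow, so
they see a parallel beam. Reflection zones and wall layers are not analyzed and
might become unstable earlier. Equation~(\ref{law}) is therefore the threshold
of the branches, and an upper estimate for that of the whole attractor.

The experiment of~\cite{Scolan} has $N=0.95$~rad/s, $\omega/N=0.62$ and
$\bar\nu\simeq5\times10^{-7}$~m$^2$/s. Its primary wave number of 99~m$^{-1}$
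corresponds to $\delta\simeq7.2$~mm. At onset,
$|\bk|=h^{-1}(M_1c/\bar\nu\delta)^{1/3}$. The values $M_1=0.253$ and $h=1.17$
of our lower bound give the estimate 240~m$^{-1}$, against a measured
$|\bk_2-\bk_1|/2=233$~m$^{-1}$.

The amplitude agrees less well. Ray tracing gives $\gamma\simeq2.7$,
$\xi_0\simeq5.8$~cm and $z_a\simeq25$~cm. Then $a_c\simeq0.4$~mm
from~(\ref{law}), or $1.1$~mm with the measured width, whereas onset was seen
between 2 and 2.5~mm. That tank is far from the limit studied here, since
$\eps$ is of order one at the predicted onset, and we neglect its wall
friction. The close agreement of the wave numbers is thus partly fortuitous.
For the same basin enlarged $10^4$ times, with $N=10^{-3}$~rad/s,
Eq.~(\ref{law}) gives $a_c\simeq0.5$~mm for a depth above 3~km.

{\bf Conclusions.} We have proved that every localized internal wave beam of
small amplitude undergoes PSI at small enough viscosity, and we have identified
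the limiting threshold for growth on the shear time scale. Matched to the
linear attractor, this turns the breakdown observed in~\cite{Scolan} into
scaling laws for the critical forcing and the secondary wavelength.

Rotation changes the exponent. The critical velocity becomes of order
$\sqrt{\nu\omega}$, whatever the width of the beam. The trapping that favors
PSI at the critical latitude is thus available, through oblique waves, whenever
$0<f<\omega/2$. For the semidiurnal tide, this means latitudes between the
equator and about $29^\circ$. The azimuth~(\ref{trapped}) is a signature that a
wide rotating tank could test. An explicit lower bound on $M_2$, slower
instabilities, triads sustained below threshold~\cite{Irvine} and the saturated
state are not addressed here.

{\bf Appendix: proof of the Proposition.} In both parts we may assume that
$|\kp|$ is bounded below and $\nu\le C\eps$, by the definition of tuning or
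by~(\ref{energy}). We pass to subsequences freely.

{\em Moving frame.} As in~\cite{Fan}, we first remove the advection. Let
$\eps{\bf X}(\eta,t)\perp\bn_0$ be the zero-mean displacement in the beam. Set
$S=\partial_\eta{\bf X}\,\bn_0^T$ and $F=1+\eps S$, and note that $S^2=0$.
Write the perturbation as
$e^{i\kp\cdot({\bf x}-\eps{\bf X})}Fv(\eta,t)$. The material derivative becomes
$\partial_t$, the gradient becomes $F^{-T}\nabla_0$ with
$\nabla_0=i\kp+\bn_0\partial_\eta$, and incompressibility becomes
$\nabla_0\cdot v=0$.

Applying $\PP F^T$ eliminates the pressure. For $w=\PP F^TFv$, so that
$v=w-\eps\PP(S+S^T)w+O(\eps^2)$, we obtain
\begin{align}
\partial_tw&=J_0w+\eps(V-{\cal D}+{\cal R})w,\qquad
{\cal D}=\PP D|\bk|^2/\eps,\nonumber\\
V&=\PP\big[\partial_tS^T+S^TJ+JS-J\PP(S+S^T)\nonumber\\
&\qquad\quad-\eps^{-1}\partial_\eta Q\,\bn_0^T\big].\nonumber
\end{align}
Let $\|\cdot\|$ be the $L^2$ norm in $(\eta,t)$ over one period, let
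$\|w\|_+^2=\|w\|^2+(\nu/\eps)\|\nabla_0w\|^2$, and let $\|\cdot\|_-$ be the
dual norm. After one integration by parts in the viscous term, every term of
${\cal R}$ carries an extra factor $\eps$. So
$\|{\cal R}w\|_-\le C\eps\|w\|_+$, uniformly in $\kp$.

The operator $V=V^+e^{-i\omega t}+V^-e^{i\omega t}$ is bounded. Each of its
terms is multiplication by $g$ or $\bar g$, composed with bounded Fourier
multipliers that depend on $\bn$ only. If $w$ has its spectrum in a set of $p$
of measure $\tau$, then $\|gw\|\le C\tau^{1/2}\|w\|$. Hence {\em thin} sets,
those with $\tau\to0$, do not contribute to $\langle w,Vw\rangle$.

{\em Matrix elements.} Freeze $g$ and $\bn$. The matrix $S^TJ+JS$ is
antisymmetric and drops out of $\bar r\cdot V^+\bar r$. The first and fourth
terms of $V$ give $i(2\Omega-\omega)\,\bar r\cdot S^+\bar r$. At
$\Omega=\omega/2$, therefore,
\begin{equation}
\bar r\cdot V^+\bar r=-g\,(\bar r\cdot r_0)(\bar r\cdot\bn_0)/\sqrt2 .
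\label{me1}
\end{equation}
This is $Gg$ up to a constant phase, and $r\cdot V^-r$ is its conjugate.

For constant $g$ the beam has uniform Ertel potential vorticity. That of an
inviscid perturbation is then conserved. It has the form
$[l_0+\eps l_1(t)+O(\eps^2)]\cdot w$, with $l_0$ along the vortical mode. At
order $\eps$, conservation gives
$l_0\cdot V^-r=i(\Omega-\omega)\,l_1^-\cdot r$. Hence
\begin{equation}
l_0\cdot V^-r=l_0\cdot V^+\bar r=0\quad\text{at }\Omega=\omega .\label{me2}
\end{equation}

{\em Floquet operator.} On functions that change sign after one period, set
\begin{equation}
{\cal A}(\lambda)=\lambda+\eps^{-1}(\partial_t-J_0)+{\cal D}-V-{\cal R}.
\nonumber
\end{equation}
We use two standard facts on periodic parabolic equations. The inverse of
${\cal A}(\lambda)$ exists and is analytic wherever
$-e^{2\pi\eps\lambda/\omega}$ is outside the spectrum of the period map. At a
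spectral point of maximal modulus, ${\cal A}(\lambda)$ has approximate null
vectors.

{\em Lemma. Let $\|w\|=1$, $\|{\cal A}(\lambda)w\|_-\to0$ and
$\re\lambda\to s_*>0$. Assume that $\kp$ comes from a tuned sequence or obeys
one of the bounds in (b). Then a subsequence of $\lambda$ converges, modulo
$i\omega/\eps$, to an eigenvalue of
\begin{equation}
(\lambda+\mu+id)A=GgB,\quad(\lambda+\mu-id)B=G\bar gA\label{lim}
\end{equation}
for a tuned sequence $\kp+(\re p_i)\bn_0$, with $i=1$ or $2$.}

{\em Step 1: localization.} Write $\lambda=\re\lambda-i\alpha/\eps$ with
$|\alpha|\le\omega/2$. Expand $w$ in the harmonics $e^{ip\eta-im\omega t}$,
$m\in\mathbb Z+\frac12$, and in the eigenvectors $j=1,-1,0$ of $J_0$. The
operator $\eps^{-1}(\partial_t-i\alpha-J_0)$ acts as $iW$, where
\begin{equation}
W=(j\Omega-m\omega-\alpha)/\eps .\nonumber
\end{equation}
The real part of $\langle w,{\cal A}w\rangle$ gives $\|w\|_+\le C$ and
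\begin{equation}
\liminf\re\langle w,Vw\rangle\ge s_* .\label{prod}
\end{equation}
Pairing with ${\rm sgn}(W)w$ instead gives $\langle w,|W|w\rangle\le C$.

Call a component {\em resonant} if $|W|\le L$ and $\nu|\bk|^2\le L\eps$. The
other components have total norm $O(L^{-1/2})$, and those with $\eps|W|$ bounded
below have norm $O(\eps^{1/2})$. In~(\ref{prod}), keep only resonant components
and replace $g$ by a uniform approximation with spectrum in $[-L,L]$. The error
vanishes as $L\to\infty$, uniformly in $\eps$. Interacting pairs now have
$|m-m'|=1$ and $|p-p'|\le L$. Below, $\eps\to0$ is taken before $L\to\infty$.

{\em Step 2: only subharmonic pairs matter.} Two resonant vortical components
cannot interact, since their values of $W$ differ by $\omega/\eps$. Resonant
wave components with bounded $|\bk|$ lie in thin sets, because $\Omega$ is a
non-constant algebraic function of $p$ for each $\kp\ne0$. In the remaining
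pairs $|\bk|\to\infty$, so the two members have the same limiting direction and
the frozen matrix elements apply. Resonance requires $|j-j'|\Omega\to\omega$.
Either $j'=-j$ and $\Omega\to\omega/2$, or one member is vortical and
$\Omega\to\omega$.

Let $w_0$ collect the vortical members of pairs of the second kind, and take
the real part of $\langle w_0,{\cal A}w\rangle$. The term in $V$ tends to zero
by~(\ref{me2}). The diagonal part of ${\cal D}$ is positive. Its off-diagonal
part is $O(L)$ and couples $w_0$ to wave components with the same $(m,p)$, which
have norm $O(\eps^{1/2})$. Hence $s_*\|w_0\|^2\to0$.

For a large fixed $L$, pairs of the first kind therefore contribute at least
$s_*/2$ to~(\ref{prod}). They have $\alpha\to0$, $(j,m)=\pm(1,\frac12)$, and
$|\bk|$ comparable to $|\kp|$.

{\em Step 3: these pairs lie near the roots.} We first check that
\begin{equation}
\eps|\kp|^2\le C(1+|p_1-p_2|).\label{nd}
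\end{equation}
This is clear if $\eps|\kp|^2$ is bounded. For a tuned sequence it follows
from~(\ref{roots}), since $d$ is not constant. If $f=0$ and $\eps|\kp|$ is
bounded, it can fail only if $|p_1-p_2|/|\kp|\to0$. The resonant directions
would then tend to a double root, where $c=0$ and so $G=0$. By~(\ref{me1}),
this contradicts Step~2.

A pair has $\Omega(p)$ within $L\eps$ of $\omega/2+\alpha$, and $\Omega(p')$
within $L\eps$ of $\omega/2-\alpha$. So $|\Omega-\omega/2|\le L\eps$ at some
point between $p$ and $p'$. By~(\ref{roots}) and~(\ref{nd}), this point is at
bounded distance from $p_1$ or $p_2$. All pairs thus lie in at most two windows
of bounded length, centered at $\re p_i$.

In such a window, $(\Omega-\omega/2)/\eps$ equals
$3\omega(p-p_1)(p-p_2)/4\eps|\bk|^2$ up to a factor tending uniformly to one,
with $|\bk|$ taken at the center. Expand this polynomial about the center. If
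its coefficients are unbounded, the resonant set is thin and the window does
not contribute. Otherwise it converges to a polynomial $d$, which is not
constant by~(\ref{nd}). A contributing window is therefore tuned. Resonance
then forces $\alpha=O(\eps)$, so we may assume that $\lambda$ converges.

{\em Step 4: passage to the limit.} Shift the center of a contributing window
to $p=0$, and let $A$ and $B$ be weak limits of the components
$(j,m)=\pm(1,\frac12)$. Multiplication by $g$ is compact on functions with
spectrum in a bounded window. The contribution to~(\ref{prod}) thus passes to
the limit, and $(A,B)\ne0$ for at least one window.

Test ${\cal A}w$ against these two components with amplitudes of bounded
spectrum. All other components have norm $O(\eps^{1/2})$ on bounded windows.
Using~(\ref{me1}), and absorbing its constant phase in $B$, we
obtain~(\ref{lim}). The Lemma is proved.

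Part (b) follows by applying the Lemma to approximate null vectors at a
spectral point of maximal modulus.

For part (a), let $\lambda_0$ be an eigenvalue of~(\ref{lim}) for the given
sequence, with $\re\lambda_0>0$. From any subsequence, extract one along which
each of the two sequences $\kp+(\re p_i)\bn_0$ is either tuned or has no tuned
subsequence. There are then at most two limit problems, each with discrete
spectrum in $\re\lambda>0$. Draw an arbitrarily small circle around
$\lambda_0$ that avoids these spectra. By the Lemma,
$\|w\|\le C\|{\cal A}(\lambda)w\|_-$ on the circle for small $\eps$. If the
closed disk contained no Floquet exponent, the maximum principle applied to
${\cal A}^{-1}$ would give the same bound at $\lambda_0$.

Now truncate the eigenfunction $(A,B)$ to a large bounded spectrum, center it
at $\bk$, and set $w=Are^{-i\omega t/2}+B\bar re^{i\omega t/2}$. Up to an
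arbitrarily small error, ${\cal A}(\lambda_0)w$ consists of bounded components
in a bounded window, with $\eps|W|$ bounded below. Dividing them by $-iW$ gives
an $O(\eps)$ correction to $w$ that cancels them. So
$\|{\cal A}(\lambda_0)w\|_-/\|w\|$ can be made arbitrarily small, a
contradiction. The disk therefore contains a Floquet exponent for small $\eps$,
and $\liminf\sigma(\kp)/\eps\ge\re\lambda_0$. This proves (a).

\end{document}
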